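# On the Undecidability of Simultaneous Resolution of Singularities.

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that no algorithm decides whether a one-parameter deformation of a normal isolated complex singularity has a simultaneous resolution. Likewise, no algorithm decides whether a family of ideals can be principalized by permissible blowing-ups whose centers are smooth over the parameter space. Both statements hold in a fixed dimension, and whether or not base change is allowed. In particular, the numerical criteria known for curves and surfaces have no computable analogue in high dimension, and no effective resolution algorithm recognizes all the families that can be simultaneously resolved.

## INTRODUCTION

Every complex variety can be desingularized [13], and this can be done by a machine. For a family of varieties, a resolution which is valid for all the members at once may or may not exist. A basic problem of the theory is to tell which is the case.

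In low dimension the answer is numerical. A deformation of a reduced curve singularity has a simultaneous resolution exactly when the total $\delta$-invariant is constant [25]. For normal surfaces there are the results of Artin [2], Laufer [18], and Kollár and Shepherd-Barron [16]. For instance, a deformation of a normal Gorenstein surface singularity can be simultaneously resolved after a base change exactly when $K^2$, computed on the minimal resolutions, is constant.

In arbitrary dimension the problem is discussed by Lipman [20]. Encinas, Nobile and Villamayor [10] fix a resolution algorithm, and prove that its centers are smooth over the parameter space exactly when a certain invariant of the fibers is constant. This gives a sufficient condition, which depends on the algorithm. Other sufficient conditions are known for Newton non-degenerate hypersurfaces [19]. If one asks only for a logarithmically smooth family, and may modify the base, there is no obstruction at all [1]. What has been missing is a necessary and sufficient criterion for simultaneous resolution itself, with no algorithm fixed in advance.

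We show that there is no computable criterion of this kind. We treat both the intrinsic problem, where any proper modification is allowed (Theorem 1.3), and the embedded problem of [10], where one uses permissible blowing-ups (Theorem 1.4).

The idea is the following. Starting from a Diophantine equation, we build a singularity along a subvariety $Z$. It can be resolved without creating an exceptional divisor (or an intersection of such divisors) with image $Z$ if and only if the equation is solvable. Then we slice by a pencil of hypersurfaces, one of which is tangent to $Z$. The tangency produces a vanishing cycle on $Z$, so a simultaneous resolution cannot have such a divisor.

Several ingredients are borrowed. Kim and Roush [14] proved that Hilbert's tenth problem over $\mathbf C(t_1,t_2)$ is undecidable (see also [9], [24]), and we follow their way of encoding multiplication by means of the Tsen–Lang theorem. We also have to exclude quadratic points, and for this we use a theorem of Pirola [23]. The use of discrepancies and factoriality to force a divisor to appear on a resolution comes from de Fernex [7]. The local models are suggested by the examples of Atiyah [3] and of Briançon and Speder [5].

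In chapter 1 we give the definitions and state the results. Chapter 2 deals with tangent pencils. In chapter 3 we prove the theorem on ideals, which is the easier one. Chapters 4 and 5 contain the proof of the theorem on isolated singularities. The Diophantine statement used in both proofs is established in chapter 6.

The results have some limits. The dimensions obtained are very large, and the equations of our families have some transcendental coefficients. As in [10] and [13], a resolution must leave the regular locus untouched, and this is used in the proofs.

## 1. SIMULTANEOUS RESOLUTIONS AND STATEMENT OF THE MAIN THEOREMS.

**(1.1)** Unless another field is indicated, varieties and morphisms are algebraic over $\mathbf C$. Neighborhoods are taken in the Zariski topology.

An algorithm receives an object as a finite list of equations with coefficients in a finitely generated extension of $\mathbf Q$, itself given by generators and relations. We regard this field as a subfield of $\mathbf C$. Two embeddings differ by an automorphism of $\mathbf C$, so the choice does not affect our questions.

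A complex point of a variety defined over $\overline{\mathbf Q}$ is *generic* if it lies on no proper closed subset defined over $\overline{\mathbf Q}$. The symbol $(T,0)$ denotes a smooth pointed curve. A *base change* is a non-constant morphism $(T',0')\to(T,0)$ of such curves.

**(1.2) Definitions.** (a) A *deformation of a normal isolated singularity* is a flat morphism $f:\mathcal X\to T$, with a point $o$ over $0$ at which the fiber has a normal isolated singularity. Near $o$ all the fibers are then normal, with isolated singularities.

A *simultaneous resolution* is a proper morphism $\mathcal Y\to U$, where $U$ is a neighborhood of $o$, such that:

(i) $\mathcal Y$ is smooth over $T$;

(ii) the morphism is an isomorphism over the smooth locus of $f$, and the inverse image of this locus is dense in each fiber $\mathcal Y_t$.

This is the algebraic form of the "very weak" notion of [25].

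(b) A *family of ideals* consists of a smooth morphism $W\to T$, a point $o$ over $0$, and a coherent ideal $I$ such that $V(I)$ is nowhere dense and flat over $T$.

Replace $W$ by a neighborhood of $o$, and consider a sequence of blowing-ups $W_l\to\cdots\to W_0=W$ which is permissible in the sense of [10, 1.1]. That is, each center $C_i$ is smooth, is contained in $V(I\mathcal O_{W_i})$, and has normal crossings with the set $E_i$ of exceptional hypersurfaces created so far. The sequence is a *simultaneous principalization* if:

(i) $I\mathcal O_{W_l}$ is a monomial in the members of $E_l$;

(ii) each $C_i$, and each intersection of $C_i$ with members of $E_i$, is smooth over $T$.

By induction, every intersection of members of $E_l$ is then smooth over $T$.

**(1.3) Theorem.** *There is an integer $d$ such that no algorithm decides whether a given deformation of a normal isolated singularity of dimension $d$ has a simultaneous resolution. No algorithm decides whether it has one after some base change.*

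**(1.4) Theorem.** *There is an integer $d'$ such that no algorithm decides whether a given family of ideals, with fibers of dimension $d'$, has a simultaneous principalization. No algorithm decides whether it has one after some base change.*

**(1.5) Corollary.** *No decidable sufficient condition for either property is necessary. In particular, for every principalization algorithm that can be carried out by a machine, there is a family of ideals which has a simultaneous principalization although the sequence produced by the algorithm is not one.*

Indeed, the conditions of 1.2(b) can be tested on a given sequence. The two theorems depend on the following result, to be proved in chapter 6.

**(1.6) Theorem.** *There exist a smooth projective variety $Z_1$ of dimension $21$ defined over $\mathbf Q$, an integer $\nu\geq1$, a non-recursive set $R\subset\mathbf N$, and an algorithm which attaches to each $c\in\mathbf N$ a closed subscheme $V_c\subset\mathbf P^\nu$ over $\mathbf Q(Z_1)$, with these properties.*

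*(a) If $c\in R$, then $V_c$ has a point over $\overline{\mathbf Q}(Z_1)$.*

*(b) If $c\notin R$, then $V_c$ has no point over any extension of $K=\mathbf C(Z_1)$ of degree $\leq2$.*

*(c) There is a morphism, defined over $\mathbf Q$, from $Z_1$ to an abelian variety $B$, which is an abelian scheme over a dense open set $B^\circ\subset B$.*

For each of Theorems 1.3 and 1.4 we shall compute from $V=V_c$ a family whose dimension does not depend on $c$. If $c\in R$, it will have the property in question. If $c\notin R$, it will not have it after any base change. This proves both assertions of each theorem.

## 2. PENCILS TANGENT TO A SUBVARIETY.

In characteristic zero, $V$ has a point of degree $\leq2$ over a field if and only if $\mathrm{Sym}^2V$ has a rational point over that field. We need a variant of Nishimura's lemma [22].

**(2.1) Lemma.** *Let $O$ be a local domain, essentially of finite type over a field of characteristic zero, with residue field $\kappa$. Assume that $O$ is regular (put $m=1$) or a hypersurface ring of multiplicity $m$. If a proper scheme over the ground field has a point over the fraction field of $O$, then it has a point over an extension of $\kappa$ of degree $\leq m$.*

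*Proof.* By Weierstrass preparation, $\widehat O$ is free of rank $m$ over a ring $\kappa[[x_1,\dots,x_j]]$. Let $\mathfrak p$ be a minimal prime of $\widehat O$. Then $O$ injects into $\widehat O/\mathfrak p$. Extend the lexicographic valuation of the power series ring to the fraction field of $\widehat O/\mathfrak p$. Its valuation ring dominates $O$ and has residue degree $\leq m$ over $\kappa$. Now apply the valuative criterion of properness. ∎

In particular, the existence of a rational point on a proper scheme descends from purely transcendental extensions.

**(2.2) The pencil.** Fix an elliptic curve $\Gamma$ over $\mathbf Q$ and a local parameter $\tau\in\mathbf Q(\Gamma)$ at its origin. Put
$$Z=Z_1\times\Gamma,\qquad F=\mathbf C(Z).$$
Thus $\dim Z=22$. Let $\zeta$ be the scheme-theoretic generic point of $Z$.

Let $N$ be a smooth projective variety over $\mathbf Q$ which properly contains $Z$, and let $H$ be a high power of a very ample line bundle on $N$. Choose:

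(i) a section $b$ of $H$, defined over $\mathbf Q$, such that $b|_Z$ vanishes to order exactly one along $Z_1\times\{0\}$;

(ii) a generic point $(z,a)$ of the variety of pairs formed by a point $z\in Z$ and a section $a\in H^0(N,H)$ such that $a|_Z$ vanishes to order $\geq2$ at $z$.

The pair $(z,a)$ is defined over the function field of a vector bundle on $Z$, so it is an admissible datum in the sense of 1.1. We have $b(z)\neq0$. Since $H$ generates 2-jets, the restriction of $t=a/b$ to $Z$ has a non-degenerate critical point at $z$. For the same reason, $\lambda=dt(z)$ is a generic point of the conormal bundle of $Z$ in $N$.

For a variety $M$ over $N$ we write
$$M^\sharp=\{a=tb\}\subset M\times\mathbf A^1,$$
and $M_t$ for its fiber over $t\in\mathbf A^1$. Over $\{b\ne0\}$ the projection $M^\sharp\to M$ is an isomorphism.

**(2.3) Lemma.** *Let $M\to N$ be defined over $\overline{\mathbf Q}$, with $M$ smooth. Suppose that the pull-back of $\lambda$ is non-zero at every point of $M$ over $z$. Then $M^\sharp\to\mathbf A^1$ is smooth along $M_0$.*

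*Proof.* We must see that the differential of $a$ does not vanish on $M_0$. Over $z$ this is the hypothesis. Elsewhere it is Bertini's theorem, because $a$ is a generic member of a linear system whose only base point is $z$. ∎

**(2.4)** Let $(T',0')\to(\mathbf A^1,0)$ be a base change, with ramification index $m$ at $0'$. We indicate its effect by a subscript $T'$. Near $p=(z,0')$, the space $Z^\sharp_{T'}$ is analytically the hypersurface
$$(2.4.1)\qquad x_1^2+\cdots+x_{22}^2=\theta^m,$$
where $\theta$ is a coordinate on $T'$.

Let $Z'$ be the irreducible component of $Z^\sharp_{T'}$ through $p$, let $\zeta'$ be its generic point, and put $K'=\mathbf C(Z')$. Since $t$ is not constant on $Z$, each projection $M^\sharp_{T'}\to M$ is étale at the points lying over $\zeta$.

**(2.5) Lemma.** *If $c\notin R$, then $V$ has no point of degree $\leq2$ over $K'$.*

*Proof.* The function $t$ has a simple pole along $Z_1\times\{0\}$, so $F\subset K((1/t))$. The field $K'$ is generated over $F$ by elements algebraic over $\mathbf C(t)$. By Puiseux's theorem it embeds over $K$ in some $K((t^{-1/j}))$. Hence a $K'$-point of $\mathrm{Sym}^2V$ would specialize to a $K$-point, contrary to 1.6(b). ∎

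**(2.6) Lemma.** *Let $\pi:\mathcal Y\to\mathcal U$ be a proper morphism of irreducible varieties over $T'$, with $\mathcal Y$ smooth over $T'$. Suppose that $\mathcal U$ contains, as a closed subvariety, a neighborhood $Z''$ of $p$ in $Z'$. Then:*

*(i) $\pi(\mathcal Y)\neq Z''$.*

*(ii) If $\pi$ is birational and $Z''$ has codimension $\geq2$, no prime divisor of $\mathcal Y$ has image $Z''$.*

*Proof.* We use constructible complexes in the classical topology [8]. The monodromy of the singularity (2.4.1) has as eigenvalues the $m$-th roots of unity other than $1$, because $22$ is even. So its link is a rational homology sphere [21, §§8–9]. After shrinking $\mathcal U$, the variety $Z''$ is a rational homology manifold, and its dualizing complex is $\omega_{Z''}=\mathbf Q_{Z''}[44]$.

The complex $R\pi_*\mathbf Q_{\mathcal Y}$ has no vanishing cycles for $\theta$, since these commute with proper direct image and $\mathcal Y$ is smooth over $T'$. On the other hand $\mathbf Q_{Z''}$ has vanishing cycles at $p$, where the Milnor fiber has the homotopy type of $S^{21}$. Therefore no shift of $\mathbf Q_{Z''}$ is a direct summand of $R\pi_*\mathbf Q_{\mathcal Y}$. We show that a failure of (i) or (ii) would give such a summand.

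(i) Suppose $\pi(\mathcal Y)=Z''$. Choose a closed subvariety $G\subset\mathcal Y$ which is generically finite onto $Z''$. Its fundamental class gives maps
$$\mathbf Q_{Z''}\to R\pi_*\mathbf Q_{\mathcal Y}\to R\pi_*\omega_G[-44]\to\omega_{Z''}[-44]=\mathbf Q_{Z''}.$$
Their composition is multiplication by the degree of $G$ over $Z''$, which is not zero.

(ii) Suppose that a prime divisor $E$ has image $Z''$. Choose a rational function which is a unit along $E$ and whose residue is transcendental over $K'$. Write it as $g/f$, with $f,g\in\mathcal O_{\mathcal U,\zeta'}$. The common order $n$ of $f$ and $g$ along $E$ is positive, for otherwise the residue would lie in $K'$.

On the generic fiber of $E\to Z''$, the functions $f$ and $g$ give two sections of $\mathcal O(-nE)$ with non-constant ratio. So this fiber contains a complete curve on which $E$ has negative degree. Let $G\subset E$ be the closure of that curve; it has dimension $23$. The class of $E$ and the fundamental class of $G$ give maps
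$$\mathbf Q_{Z''}\to R\pi_*\mathbf Q_E\to R\pi_*\mathbf Q_{\mathcal Y}[2]\to R\pi_*\omega_G[-44]\to\mathbf Q_{Z''}.$$
Their composition is multiplication by that negative degree. ∎

## 3. PROOF OF THEOREM (1.4).

**(3.1) The family.** Let $X_0,\dots,X_\nu$ be the coordinates of $\mathbf P^\nu$. Replacing $X_0$ by $\sum\tau^iX_i$, a linear change over $F$, we may assume that $X_0$ vanishes at no $K$-point of $V$.

Take $N=Z\times\mathbf P^{\nu+4}$, with affine coordinates $x,y,w,u_1,\dots,u_\nu,s$ on the second factor, and embed $Z$ at their origin. Give $x,y,w,u_i$ the weights $3,2,1,2$. Let $\mathfrak a_j$ be the ideal generated by the monomials in these variables of weight $\geq j$. Define:

- $\mathfrak m=\mathfrak a_1$, the ideal of the $s$-axis, and $\mathfrak a=\mathfrak a_6$;
- $\mathfrak b$, the ideal generated by $\mathfrak a_7$ and the elements $M-M(1,1,s,0)\,y^3$, where $M(x,y,w,u)$ runs over the monomials of weight $6$;
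- $J$, the ideal generated by $x$, $y$ and the elements $\Phi(w^2,u_1,\dots,u_\nu)$, where $\Phi$ runs over a system of homogeneous equations of $V$ of positive degree.

Let $I$ be an ideal on $N$, defined over $\mathbf Q$, whose stalk at $\zeta$ is $\mathfrak a\mathfrak bJ$. Our family is $I$, with the function $t=a/b$ of 2.2, near the point $z$.

The function $t$ is smooth at $z$, since $\lambda\neq0$. The associated subvarieties of $V(I)$ through $z$ are defined over $\overline{\mathbf Q}$, so they contain $Z$, and $t$ is not constant on them. Hence $V(I)$ is flat over $\mathbf A^1$ at $z$. The family is computable from $c$, and its fibers have dimension $\nu+25$.

We shall use the smooth birational chart $\Omega$, over $F$, with coordinates
$$e=x/y,\quad \xi=x^2/y^3\ (\text{invertible}),\quad w'=xw/y^2,\quad u'=u/y,\quad s.$$
Here $x=e^3/\xi$, $y=e^2/\xi$, $w=ew'/\xi$ and $u=e^2u'/\xi$. So on $\Omega$ we have
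$$(3.1.1)\quad \mathfrak a=(e^6),\quad J=(e^2),\quad \mathfrak m=e\,(e,w'),\quad \mathfrak b=e^6(e,\xi-1,w'-s,u').$$
Let $\Delta\subset\Omega$ be the curve $e=\xi-1=w'-s=u'=0$. It maps isomorphically onto the $s$-axis.

**(3.2) Proposition.** *If $c\in R$, the family has a simultaneous principalization.*

*Proof.* Let $(1:\gamma_1:\dots:\gamma_\nu)$ be the point of $V$ given by 1.6(a). We work first in affine space over $\overline{\mathbf Q}(Z)$, and blow up in succession:

(1) the surface $x=y=u-\gamma w^2=0$, which lies in $V(J)$;

(2) the intersection of the first exceptional divisor with the strict transforms of $x=0$ and $w=0$;

(3) the intersection of the two exceptional divisors.

The result has a chart with coordinates $x/y,\ y^3/x^2,\ wy/x,\ (u-\gamma w^2)/y,\ s$. The open set of this chart where $y^3/x^2\ne0$ is $\Omega$. The only exceptional hypersurface meeting $\Omega$ is the third one, $E=\{e=0\}$.

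By (3.1.1), the total transform of $\mathfrak aJ$ is $\mathcal O(-8E)\,\mathfrak c$, where $\mathfrak c$ is an ideal which is trivial on $\Omega$. So far nothing depends on $s$. Principalize $\mathfrak c$ by permissible blowing-ups which do not depend on $s$ [13]. These leave $\Omega$ untouched, and they make $\mathfrak a$ and $J$ monomial.

On this model $\mathfrak b=\mathfrak a$ outside $\Delta$. Indeed $\mathfrak a=\mathfrak b+(y^3)$. At a point where $\mathfrak b\neq\mathfrak a$, the element $y^3$ therefore generates $\mathfrak a$, and the elements $e,\ \xi-1,\ w'-s,\ u'$ of $y^{-3}\mathfrak b$ are regular and vanish. By separatedness, such a point lies on $\Delta$. Hence a last blowing-up, with center $\Delta$, makes $I$ monomial.

All the centers, and their intersections with exceptional hypersurfaces, are smooth over the $s$-line. Spread out the sequence to a neighborhood of $\zeta$ defined over $\overline{\mathbf Q}$; this neighborhood contains $z$. On each center and each of these intersections, the conormal vector $ds$ has non-zero pull-back at all the points over $z$. This is an open condition on the conormal vector, because the fiber over $z$ is complete. So it holds for $\lambda$. By properness, 1.2(b) is satisfied over a neighborhood of $z$. ∎

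**(3.3) Proposition.** *If $c\notin R$, the family has no simultaneous principalization after any base change.*

*Proof.* Suppose there is one, over a neighborhood of $p$ in $N^\sharp_{T'}$. Call *stratum* any irreducible component of an intersection of members of the final set $E_l$. By 2.6(i), no stratum maps onto $Z'$.

The functions $x,y,w,u,s$ are regular parameters at $\zeta'$. Since $I$ is not trivial there, some center meets the inverse image of $\zeta'$. Let $C$ be the germ at $\zeta'$ of the first such center. It is regular and contained in $V(I)=V(J)$. There are three cases.

(1) *$C$ is not contained in the $s$-axis.* Then $(w^2:u_1:\dots:u_\nu)$ is a point of $V$ over the function field of $C$. By 2.1, $V$ has a $K'$-point, contrary to 2.5.

(2) *$C=\{\zeta'\}$.* Then the exceptional divisor of $C$ gives a stratum which maps onto $Z'$. This is impossible.

(3) *$C$ is the $s$-axis.* Then $\mathfrak m$ is monomial on the final model, over a neighborhood of $\zeta'$. So are the factors $\mathfrak a$ and $\mathfrak b$ of $I$. Pull back $\Omega$ to the local ring of $\zeta'$, and let $v$ be the order of vanishing at the point $s=0$ of $\Delta$. By (3.1.1),
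$$(3.3.1)\qquad v(\mathfrak a)=6,\quad v(\mathfrak b)=7,\quad v(\mathfrak m)=2.$$
Take the smallest stratum containing the center of $v$. Let $v'$ be the monomial valuation at its generic point which agrees with $v$ on the equations of the members of $E_l$ through it. Then $v'$ also satisfies (3.3.1).

The image of this stratum contains $\zeta'$, lies in $V(\mathfrak m)$, and is not $Z'$. So it is the $s$-axis, and $v'(s)=0$. From $\mathfrak a=\mathfrak b+(y^3)$ we get $v'(y^3)=6$. Since $w^6-s^6y^3\in\mathfrak b$, it follows that $v'(w)=1$. This contradicts $v'(\mathfrak m)=2$. ∎

Propositions 3.2 and 3.3 prove Theorem 1.4.

## 4. DOUBLE POINTS AND ISOTROPIC SUBSPACES.

An arbitrary resolution has no first center, so Theorem 1.3 needs another way of producing points of $V$. Put $r=3\nu+6$. Let $q$ be the quadratic form on $F^{2r}\oplus(F^{2r})^*$ given by the duality pairing. We write $\mu=(\mu_1,\dots,\mu_{4r})$ for the coordinates of this space.

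**(4.1) Lemma.** *There is an algebraic family of $2r$-dimensional isotropic subspaces $\Lambda_s$ for $q$, parametrized by the geometric points $s$ of $V$ and defined over $\mathbf Q(Z)$, such that:*

*(i) no non-zero vector lies in $\Lambda_s$ for three distinct points $s$;*

*(ii) the vectors which lie in $\Lambda_s$ for two distinct points $s$ form a set of dimension $\leq2\nu+1$.*

*Proof.* Take a general $2r\times r$ matrix of quadratic forms on $\mathbf P^\nu$, with rational coefficients. Let $\Pi_s$ be its column space at $s$, and put $\Lambda_s=\Pi_s\oplus\Pi_s^\perp$. The values of such a matrix at three distinct points can be prescribed independently, so we may count dimensions.

Each of the following conditions has codimension $r+1>3\nu$: the matrix has rank $<r$; three spaces $\Pi_s$ have a common line; three spaces $\Pi_s$ lie in a hyperplane. So none of them occurs, which gives (i).

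The pairs with $\dim(\Pi_s\cap\Pi_{s'})=j$ form a set of dimension $\leq2\nu-j^2$, and for them $\dim(\Lambda_s\cap\Lambda_{s'})=2j$. Since $2j-j^2\leq1$, we get (ii). ∎

Let $S$ be the union of the origin and all the $\Lambda_s$. It is a closed cone in $\{q=0\}$, of dimension $\leq2r+\nu$.

**(4.2) Construction.** From now on $N=Z\times\Gamma^{4r+1}$, and $Z$ is embedded as $Z\times\{0\}$. The copies of $\tau$ on the last factors give regular parameters $\mu_1,\dots,\mu_{4r},w$ of the $F$-algebra $\mathcal O_{N,\zeta}$. Let $\mathfrak n$ be its maximal ideal.

Let $P\subset N$ be the closure of the subset $\{\mu\in S\}$ of $\mathrm{Spec}\,\mathcal O_{N,\zeta}$. Every component of $P$ contains $Z$, and $P$ has codimension $\geq2r-\nu\geq3$. Choose a line bundle $\mathcal F$ with sections $g_0,\dots,g_n$ whose common zero set is $P$. We arrange that, at $\zeta$, the section $g_0$ is a unit times $q(\mu)$, and $g_j\in\mathfrak n^3$ for $j\geq1$. For the latter it suffices to use cubes of equations of $P$.

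Choose a very ample $\mathcal L$ such that $\mathcal F\otimes\mathcal L$ and $I_Z\otimes\mathcal F\otimes\mathcal L$ are globally generated. Let $\mathbf E$ be the total space of $(\mathcal L^{-1})^{\oplus(n+1)}$, with fiber coordinates $y_0,\dots,y_n$. We identify $N$ with its zero section. The space $\mathbf E$ is closed in $N\times\mathbf A$, where $\mathbf A=(H^0(\mathcal L)^*)^{n+1}$. The projection $\mathbf E\to\mathbf A$ contracts $N$ to the origin and is a closed embedding over $\mathbf A-\{0\}$.

Let $(h_{ij})_{0\leq i,j\leq n}$ be a matrix of sections of $\mathcal F\otimes\mathcal L$, general among those whose column $j=0$ vanishes on $Z$. Consider in $\mathbf E$ the equations
$$(4.2.1)\qquad g_i=\sum_jh_{ij}y_j,\qquad i=0,\dots,n.$$
Their zero set meets $N$ in $P$. Let $X$ be the connected component of the zero scheme which contains $P$. All these choices are made over $\mathbf Q$.

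**(4.3) Lemma.** *(i) $X$ is a normal local complete intersection of dimension $\dim N$, and $X-P$ is smooth.*

*(ii) Over $\mathrm{Spec}\,\mathcal O_{N,\zeta}$, the variety $X$ is a hypersurface*
$$(4.3.1)\qquad G=w'y_0$$
*in $\mathrm{Spec}\,\mathcal O_{N,\zeta}[y_0]$. Here $G$ vanishes on $P$ and is congruent to a unit times $q(\mu)$ modulo $\mathfrak n^3$, and $(\mu,w')$ is a regular system of parameters of $\mathcal O_{N,\zeta}$.*

*Proof.* (i) Consider a point of $\mathbf E-N$. As $(h_{ij})$ varies, the right side of (4.2.1) takes all values, unless the point lies over $Z$ and $y_1=\dots=y_n=0$. Outside this exceptional set, Bertini's theorem applies.

The exceptional set has dimension $23$. At one of its points, take the Jacobian matrix of (4.2.1) with respect to $y_1,\dots,y_n$ and the $4r+1$ directions normal to $Z$. As $(h_{ij})$ varies, this matrix takes all values. It fails to be surjective in codimension $4r+1>23$, so for general $(h_{ij})$ this never happens.

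Thus $X-P$ is smooth of the expected dimension. Since $P$ has codimension $\geq3$, Serre's criterion gives (i).

(ii) The matrix $(h_{ij})_{i,j\geq1}$ is invertible at $\zeta$. Eliminating $y_1,\dots,y_n$, we get (4.3.1) with
$$G=g_0-\sum_{i\geq1}c_ig_i,\qquad w'=h_{00}-\sum_{i\geq1}c_ih_{i0}$$
for certain $c_i\in\mathcal O_{N,\zeta}$. The linear part of $w'\in\mathfrak n$ is general, because that of $h_{00}$ is. ∎

So $X$ has at $\zeta$ an ordinary double point of dimension $4r+1$.

**(4.4) Proposition.** *If $c\in R$, there is a projective resolution $Y\to X$, defined over $\overline{\mathbf Q}$, which is an isomorphism over $X-P$ and satisfies the hypothesis of Lemma 2.3. For every $c$, that hypothesis holds for $X-P$.*

*Proof.* The fiber of $X$ over $z$ is the $y_0$-line. Where $y_0\neq0$, the tangent space of $X$ is given by $dw'=0$. The generic conormal vector $\lambda$ is not a multiple of $dw'$, which proves the last assertion.

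Let $s$ be the point of $V$ given by 1.6(a). The germ $C=\{\mu\in\Lambda_s,\ y=0\}$ at $\zeta$ is contained in $P$. Let $\gamma_1,\dots,\gamma_{2r}$ be linear equations of $\Lambda_s$. By 4.3(ii) we can write $G=\sum_{i\geq1}\alpha_i\gamma_i$, where the $\alpha_i$, the $\gamma_i$ and $w'$ are regular parameters. Put $\alpha_0=w'$ and $\gamma_0=-y_0$. Near $\zeta$ we then have
$$X=\Big\{\sum_{i=0}^{2r}\alpha_i\gamma_i=0\Big\},\qquad C=\{\gamma=0\}.$$
In these coordinates, the blowing-up of $C$ is the vector bundle over $\mathbf P^{2r}$ whose fiber at $[u]$ is
$$\{\alpha:\alpha\cdot u=0\}\oplus\{\gamma:\gamma\text{ is a multiple of }u\}.$$
It is regular, and the inverse image of the double point is the zero section.

Suppose that a covector $\ell\cdot d\alpha+\ell'\cdot d\gamma$ has zero pull-back at $[u]$. Then $\ell$ is a multiple of $u$ and $\ell'\cdot u=0$, so $\ell\cdot\ell'=0$. For $\lambda$ we have $\ell'_0=0$, while the other coefficients are generic. Hence $\ell\cdot\ell'\neq0$, and $\lambda$ has non-zero pull-back along all of $\mathbf P^{2r}$.

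Now blow up the closure of $C$ in $X$, and resolve the result without changing its regular locus [13]. This gives $Y$. ∎

**(4.5) Proposition.** *Let $X'\to X$ be a morphism of varieties which is étale at a point $\zeta'$ over $\zeta$. Suppose that $V$ has no point of degree $\leq2$ over $\kappa(\zeta')$. Let $\pi:Y\to X'$ be proper and birational, with $Y$ smooth. Suppose that every exceptional divisor whose image contains $\zeta'$ lies over $P$. Then some prime divisor of $Y$ has image $\overline{\{\zeta'\}}$.*

*Proof.* Put $O=\mathcal O_{X',\zeta'}$. For a divisor $E$ over $\mathrm{Spec}\,O$, let $k_E$ be its coefficient in the relative canonical divisor.

The blowing-up of the closed point of $\mathrm{Spec}\,O$ is regular. Its exceptional divisor is a smooth quadric with a rational point, and has discrepancy $4r-1$. Let $v$ be its valuation; the residue field of $v$ is purely transcendental over $\kappa(\zeta')$. Every divisor with center $\zeta'$ has $k_E\geq4r-1$. All the other points of $\mathrm{Spec}\,O$ are regular, so a divisor centered at one of codimension $j$ has $k_E\geq j-1$.

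Let $\xi$ be the center of $v$ on $Y$. We assume that $\xi$ has codimension $\geq2$, and seek a contradiction.

The ring $O$ is an isolated hypersurface singularity of dimension $\geq4$, so it is factorial [12, XI.3.14]. The morphism $\pi$ is not a local isomorphism at $\xi$, since $O$ is not regular. By van der Waerden's purity theorem, an exceptional prime divisor $E$ passes through $\xi$. Let $m$ be its multiplicity there.

The number $4r-1$ is the sum of $v(K_{Y/X'})$ and the discrepancy of $v$ over $Y$, and the latter is positive. Since $K_{Y/X'}$ is effective near $\xi$ and $v(E)\geq m$, we get
$$(4.5.1)\qquad m\,k_E\leq4r-2.$$

Let $\eta\in\mathrm{Spec}\,O$ be the center of $E$. By hypothesis $y(\eta)=0$ and $\mu(\eta)\in S$. The dimension of $\overline{\{\eta\}}$ exceeds that of the closure of $\mu(\eta)$ by at most one, the only other coordinate being $w$. By 4.1 there are three cases.

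(1) *$\mu(\eta)=0$.* Then $\eta$ is $\zeta'$ or has codimension $4r$. So $k_E\geq4r-1$, contrary to (4.5.1).

(2) *$\mu(\eta)\neq0$ lies in $\Lambda_s$ for exactly one $s$.* Then $V$ has a point over $\kappa(\eta)$, hence over the function field of $E$. Here $\dim\overline{\{\eta\}}\leq2r+\nu+1$, so $k_E\geq2r-\nu-1$. By (4.5.1) and the choice of $r$, we have $m\leq2$. By 2.1, $V$ has a point of degree $\leq2$ over $\kappa(\xi)$.

(3) *$\mu(\eta)\neq0$ lies in $\Lambda_s$ for exactly two $s$.* Then $\mathrm{Sym}^2V$ has a point over the function field of $E$. Here $\dim\overline{\{\eta\}}\leq2\nu+2$, so $k_E\geq4r-2\nu-2$, and (4.5.1) gives $m=1$. By 2.1, $\mathrm{Sym}^2V$ has a point over $\kappa(\xi)$.

In cases (2) and (3), $\mathrm{Sym}^2V$ has a point over the residue field of $v$, which contains $\kappa(\xi)$. So it has a point over $\kappa(\zeta')$, a contradiction. ∎

## 5. PROOF OF THEOREM (1.3).

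**(5.1) The family.** Apply 2.2 to the variety $N$ of 4.2. The section $a$ vanishes on no component of the divisor $\{b=0\}$ of $X$, since these components are defined over $\overline{\mathbf Q}$. So $X^\sharp$ is an integral local complete intersection, flat over $\mathbf A^1$. It is projective over $\mathbf A\times\mathbf A^1$. Take the Stein factorization
$$\varphi:X^\sharp\longrightarrow\mathcal X=\mathrm{Spec}\,H^0(X^\sharp,\mathcal O).$$
The morphism $\varphi$ contracts $P^\sharp$ to a set which is finite over $\mathbf A^1$, and it is an isomorphism elsewhere.

Our family is the flat morphism $f:\mathcal X\to\mathbf A^1$, with the point $o=\varphi(z,0)$. Its fibers have dimension $d=4r+22$. Since $P^\sharp$ has codimension $\geq2$, purity shows that $f$ is not smooth at any point of $\varphi(P^\sharp)$.

**(5.2) Lemma.** *If $H$ is a sufficiently high power, the fiber $\mathcal X_0$ is normal and has isolated singularities.*

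*Proof.* By 4.4 and 2.3, $X_0-P$ is smooth. As $X_0$ is a local complete intersection in which $P\cap X_0$ has codimension $\geq2$, it is normal. So it suffices to prove that $\mathcal X_0=\mathrm{Spec}\,H^0(X_0,\mathcal O)$. This holds if $H^1(X^\sharp,\mathcal O)$ has no $t$-torsion. There is an exact sequence
$$H^1(X,H^{-1})[t]\xrightarrow{\,a-tb\,}H^1(X,\mathcal O)[t]\to H^1(X^\sharp,\mathcal O)\to H^2(X,H^{-1})[t].$$
It shows that there is no such torsion if the map $H^1(X,H^{-1})\to H^1(X,\mathcal O)$ defined by $a$ has the largest rank attained by a section of $H$ on $N$.

The number $\rho=\dim H^1(X,\mathcal O)$ is finite, because $X\to\mathbf A$ is proper, and finite away from the origin. It does not depend on $H$. The sections which do not attain the largest rank are zeros of a non-zero minor, which is a polynomial of degree $\leq\rho$ on $H^0(N,H)$.

On the other hand, $a$ is a generic point of the irreducible hypersurface formed by the sections tangent to $Z$. The degree of this hypersurface is the top Chern number of the bundle of 1-jets of $H|_Z$ [11, Ch. 2]. For $H=H_0^{\otimes j}$, that number is a polynomial in $j$ with leading term $23\,(H_0^{22}\cdot Z)\,j^{22}$. Once it exceeds $\rho$, the minor does not vanish at $a$. ∎

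**(5.3) Proposition.** *If $c\in R$, the deformation has a simultaneous resolution.*

*Proof.* Take $Y$ as in 4.4. The morphism $Y^\sharp\to\mathcal X$ is projective, has connected fibers, and is an isomorphism outside $\varphi(P^\sharp)$. By 2.3, $Y^\sharp$ is smooth over $\mathbf A^1$ along $Y_0$, hence over a neighborhood $U$ of $o$.

It remains to check density in the fibers. Suppose that a component of a fiber $Y_t$ were contracted to a point $x\in U$. Since $Y_t$ is smooth over $U$, this component would be disjoint from the others, and so it would be the whole inverse image of $x$. This is impossible, because the image of the other components is closed and contains a punctured neighborhood of $x$ in $U_t$. ∎

**(5.4) Proposition.** *If $c\notin R$, the deformation has no simultaneous resolution after any base change.*

*Proof.* Suppose that $\mathcal Y\to U$ is one, where $U$ is a neighborhood of $(o,0')$ in $\mathcal X_{T'}$. We may assume that $U$ is irreducible and that the non-smooth locus of $U\to T'$ has dimension $\leq1$. Let $U'$ be the inverse image of $U$ in $X^\sharp_{T'}$. It is birational to $U$, and it is a closed subvariety of $U\times N$.

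We claim that the birational map $\mathcal Y\dashrightarrow U'$ is a proper morphism over a neighborhood of $p$. We use Weil's extension theorem: a rational section of an abelian scheme over a regular scheme is everywhere defined [4, 8.4, Cor. 6].

By this theorem, the composite map $\mathcal Y\dashrightarrow N\to B$ is a morphism. Let $\mathcal Y^\circ$, $U'^\circ$ and $N^\circ$ be the inverse images of $B^\circ$. By 1.6(c), $N^\circ$ is an abelian scheme over $B^\circ$. A second application of the theorem gives a morphism $\mathcal Y^\circ\to N^\circ$, hence a birational morphism
$$\pi:\mathcal Y^\circ\to U'^\circ.$$
It is proper, because $\mathcal Y^\circ$ is proper over $U\times B^\circ$. Moreover $p\in U'^\circ$, because $z$ is generic. This proves the claim.

Away from the inverse image of $P$, the morphism $\pi$ is an isomorphism except over a set of dimension $\leq1$. So every exceptional divisor whose image contains $\zeta'$ lies over $P$. The morphism $U'^\circ\to X$ is étale at $\zeta'$, by 2.4. In view of 2.5, Proposition 4.5 applies, and some prime divisor of $\mathcal Y^\circ$ has image $Z'\cap U'^\circ$. This contradicts 2.6(ii). ∎

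**(5.5)** Finally, the family is computable from $c$. The closure $P$, the sections $g_j$ and the finite algebra defining $\mathcal X$ are obtained by elimination. The general matrices of 4.1 and 4.2 are found by running through the matrices defined over $\mathbf Q$ and testing the conclusions of 4.1 and 4.3, which are decidable. In the same way one tries successive powers for $H$, until the requirements of 2.2 and the conclusion of 5.2 hold. Theorem 1.3 now follows from 5.3 and 5.4.

## 6. PROOF OF THEOREM (1.6).

**(6.1)** Let $B=\Gamma^{15}$ and $k=\mathbf C(B)$, and let $\beta_1,\dots,\beta_{15}$ be the copies of $\tau$. Add to the Fermat quartic the fifteen ternary quartic monomials, with coefficients $\beta_i$. The Jacobians of these curves form an abelian scheme $\mathcal A$ over a neighborhood $B^\circ$ of the origin of $B$. Let $A$ be its generic fiber.

Over $\bar k$, the variety $A$ is a very general principally polarized abelian threefold. Hence $\mathrm{End}(A_{\bar k})=\mathbf Z$. By Pirola's theorem [23], its Kummer variety $A_{\bar k}/\pm1$ contains no rational curve.

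Let $Z_1$ be a smooth projective compactification of $\mathcal A\times_{B^\circ}\mathcal A$, defined over $\mathbf Q$ and with a morphism to $B$. It has dimension $21$ and satisfies 1.6(c). We have $K=k(A\times A)$, and the two projections are points $x,y\in A(K)$.

**(6.2) Lemma.** *Let $[L:K]\leq2$, and let $k'$ be the algebraic closure of $k$ in $L$. For each $P\in A(L)$ there are unique $m,n\in\mathbf Z$ such that $2P-mx-ny\in A(k')$.*

*Proof.* We may extend the constants to $\bar k$. Rational maps between abelian varieties are translates of homomorphisms, so the points of $A$ over $\bar k(A\times A)$ form the group $\mathbf Zx\oplus\mathbf Zy\oplus A(\bar k)$.

Suppose that $P$ is defined over a quadratic extension, and let $P'$ be its conjugate. Then $P+P'$ belongs to the group above, and it is enough to show that $\vartheta=P-P'$ is constant. This point induces a rational map $\psi:A\times A\dashrightarrow A/\pm1$. The source is smooth and the target has no rational curves, so $\psi$ is a morphism [15, VI.1.9].

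Assume first that the extension is ramified along a prime divisor $D$. Over $D$ we have $\vartheta=-\vartheta$, so $\psi(D)$ is a point. Let $\alpha$ be the pull-back by $\psi$ of an ample class, and let $h$ be an ample class on $A\times A$. Then $\alpha Dh^4=0$ and $\alpha^2h^4\geq0$. The divisor $D$ is the pull-back of an ample divisor on a quotient of $A\times A$. That quotient has dimension $\geq3$, since $A$ is simple, and so $D^2h^4>0$. By the Hodge index theorem, $\alpha$ is numerically trivial. Hence $\psi$ and $\vartheta$ are constant.

Otherwise the double cover is étale. It is then an abelian variety, and its involution is a translation. So $-\vartheta$ differs from $\vartheta$ by a constant, and again $\vartheta$ is constant. ∎

We call $(m/2,n/2)$ the *slope* of $P$. It is additive in $P$.

**(6.3)** Let $f_1,\dots,f_6$ be regular parameters at the origin of $A\times A$, defined over $\mathbf Q(B)$. Let $M_\iota$ run over the $3^{21}$ monomials in $\beta_1,\dots,\beta_{15},f_1,\dots,f_6$ with exponents in $\{0,1,2\}$. After multiplication by a common denominator, they are sections of a line bundle on $A\times A$. The equation
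$$(6.3.1)\qquad\sum_\iota M_\iota X_\iota^3=0$$
then defines a projective scheme over $A\times A$. For $P,Q\in A(L)$, we write $P\sim Q$ if its fiber over $(2P,2Q)$ has an $L$-point.

**(6.4) Lemma.** *(i) If $P,Q\in\mathbf Zx+\mathbf Zy$ are linearly dependent, then $P\sim Q$ over $\overline{\mathbf Q}(Z_1)$.*

*(ii) If $[L:K]\leq2$ and $P\sim Q$ over $L$, then the slopes of $P$ and $Q$ are linearly dependent.*

*Proof.* (i) The points $P$ and $Q$ are multiples of a single point of $A$. So the fiber is defined over a subfield of $\overline{\mathbf Q}(Z_1)$ of transcendence degree $\leq18$ over $\overline{\mathbf Q}$. By the Tsen–Lang theorem [17], a cubic form in more than $3^{18}$ variables over such a field has a non-trivial zero.

(ii) Suppose that the slopes are independent. By 6.2 we have $(2P,2Q)=\sigma(x,y)$, where $\sigma$ is an isogeny of $A\times A$ given by an integer matrix, followed by a translation defined over $k'$.

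Embed $k$ in $\mathbf C((\beta_1))\cdots((\beta_{15}))$, and embed $k'$ in an extension $\hat k$ of this field of degree $\leq2$. The rank $15$ valuation ring of $\hat k$ is henselian with residue field $\mathbf C$, and $A$ has good reduction there. The isogeny is finite étale over this ring, so it is surjective on $\hat k$-points. Hence some $\hat k$-point is sent by $\sigma$ to the origin.

The functions $\sigma^*f_j$ are regular parameters at that point. Therefore $L$ embeds in an extension of degree $\leq2$ of $\hat k((\sigma^*f_1))\cdots((\sigma^*f_6))$. This extension has a valuation whose value group contains $\mathbf Z^{21}$ with index dividing $4$. The values of the $\beta_i$ and the $\sigma^*f_j$ form a basis of this $\mathbf Z^{21}$.

So the values of the $\sigma^*M_\iota$ are distinct modulo $3$. The non-zero terms of (6.3.1) then have distinct values, and their sum cannot vanish. ∎

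**(6.5)** Let $R\subset\mathbf N$ be recursively enumerable and not recursive. By the theorem of Davis, Putnam, Robinson and Matiyasevich [6], there is a finite system of equations of the forms
$$n_i=1,\qquad n_i+n_j=n_l,\qquad n_in_j=n_l$$
which has an integer solution with $n_1=c$ if and only if $c\in R$. For each of its unknowns, adjoin a new unknown equal to the square of that one. Every solution of the enlarged system in $\frac12\mathbf Z$ is then integral.

For each unknown $n_i$ take two variable points $P_i,Q_i$ of $A$, and impose these conditions:

(1) $P_i\sim x$, $\ Q_i\sim y$ and $P_i+Q_i\sim x+y$, for all $i$;

(2) $P_1=cx$;

(3) $P_i=x$ for each equation $n_i=1$, and $P_i+P_j=P_l$ for each equation $n_i+n_j=n_l$;

(4) $P_i+y\sim P_l+Q_j$ for each equation $n_in_j=n_l$.

Let $V_c$ be the scheme over $\mathbf Q(Z_1)$ which parametrizes such points, together with a solution of (6.3.1) for each occurrence of $\sim$. It is a closed subscheme, computable from $c$, of a fixed product of copies of $A$ and projective spaces. Embed this product in some $\mathbf P^\nu$.

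If $(n_i)$ is an integer solution with $n_1=c$, put $P_i=n_ix$ and $Q_i=n_iy$. By 6.4(i) we get a point of $V_c$ over $\overline{\mathbf Q}(Z_1)$. This proves 1.6(a).

Conversely, suppose that $V_c$ has a point over $L$, where $[L:K]\leq2$. By (1) and 6.4(ii), the slopes of $P_i$ and $Q_i$ are $(n_i,0)$ and $(0,n_i)$, for some $n_i\in\frac12\mathbf Z$. Conditions (2) and (3) give $n_1=c$ and the linear equations. Condition (4) shows that $(n_i,1)$ and $(n_l,n_j)$ are dependent, that is, $n_in_j=n_l$. So $(n_i)$ solves the system, it is integral, and $c\in R$. This proves 1.6(b), and completes the proof of Theorem 1.6. ∎
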